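\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BWT}{\ensuremath{\mathsf{BWT}}}
\newcommand{\ENTROPY}{\ensuremath{\mathsf{H}}}
\newcommand{\repr}{\ensuremath{\mathtt{repr}}}
\newcommand{\rank}{\ensuremath{\mathtt{rank}}}
\newcommand{\old}{\ensuremath{\mathtt{old}}}
\newcommand{\pred}{\ensuremath{\mathtt{pred}}}
\newcommand{\sums}{\ensuremath{\mathtt{sums}}}
\newcommand{\allRanks}{\ensuremath{\mathtt{allRanks}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal online construction of the Burrows-Wheeler transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Burrows-Wheeler transform of a growing string is usually updated with one dynamic rank query per character. This takes $O(\log n/\log\log n)$ time, a bound that has been regarded as a barrier because it is optimal for dynamic rank. We show that the complexity of the problem on an alphabet of size $\sigma$ is in fact
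$\Theta\big(\frac{\log n}{\log\log n}\cdot\min\{1,\frac{\log\sigma}{\log\log n}\}\big)$
per character, which is $\Theta(\log n/(\log\log n)^2)$ for binary strings and for DNA. On small alphabets our algorithm is deterministic, works in entropy-compressed space, and meets this bound in the worst case. The lower bound holds in the cell-probe model with unlimited space, and it allows amortization, randomization and errors.
\end{abstract}

\section{Introduction}

Given a string $T=c_nc_{n-1}\cdots c_1$ that arrives from right to left, starting from a terminator $c_1=\#$, let $T_i=c_i\cdots c_1$ be the part received after $i$ steps, and let $\rho_i$ be the number of suffixes of $T_i$ that are lexicographically smaller than $T_i$. The Burrows-Wheeler transform of $T_i$ is obtained from that of $T_{i-1}$ by overwriting $\#$ with $c_i$ and by inserting a new $\#$ at position $\rho_i+1$. \emph{Online construction of the BWT} is the problem of reporting this edit, that is, of computing $\rho_i$, \emph{before $c_{i+1}$ is revealed}. It is the basic step of dynamic FM-indexes and of incremental BWT construction in compressed space \cite{CHLS07,MN08}. The standard solution performs one rank query and one insertion on a dynamic string per character. Successive improvements have brought its cost to $O(\log n/\log\log n)$, first on polylogarithmic alphabets \cite{HM10,NS14} and then on general ones \cite{NN14,MN15}. Dynamic rank cannot be made faster \cite{FS89}, and for this reason K\"oppl and Kucherov recently judged substantial progress on online BWT indexes to be unlikely \cite[Section 2.2]{KK26}. However, the positions queried during the construction are dictated by the text, so the lower bound for arbitrary queries does not carry over. To our knowledge, neither a faster algorithm nor any superconstant lower bound was known on constant alphabets. The final BWT alone can be built in linear time (see e.g. \cite{B14,MNN17}), and a growing text can be indexed for pattern matching in real time \cite{KN17,KN26}, but such methods do not report the values $\rho_i$ online.

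In this paper we determine the complexity of the problem. For an alphabet of size $\sigma$, let
\[
\tau(n,\sigma)=\frac{\log n}{\log\log n}\cdot\min\left\{1,\frac{\log\sigma}{\log\log n}\right\}.
\]
We show that $\Theta(\tau(n,\sigma))$ time per character is necessary and sufficient. For $\sigma\le\log^{1/17}n$, a range that includes all alphabets on which the previous bound can be improved, our algorithm is deterministic and takes either $O(\tau(n,\sigma))$ amortized time and $n\ENTROPY_k(T)+o(n)$ bits, or $O(\tau(n,\sigma))$ worst-case time and $2n\ENTROPY_k(T)+o(n)$ bits. It can also return the BWT interval of any pattern at any moment. For $\sigma\le\log n$, the lower bound holds already for a uniformly random text.

Our algorithm bears some resemblance to the framework of Belazzougui and Cunial for string kernels \cite{BC15}, which builds on \cite{B14}. That framework obtains \emph{all the left extensions} of a string together from a static BWT, and it writes the quantity of interest as a telescoping sum of signed counts, \emph{which can be accumulated in any order}. Both ideas have analogues in our online setting. Once every $K=\Theta(\log_\sigma\log n)$ characters we rank, with a single query, all the short left extensions of the current text, before knowing which of them will arrive. The signed counts behind this query can wait in buffers and be applied out of order, which makes updates much cheaper than queries. The lower bound shows that no algorithm can usefully anticipate more than polylogarithmically many extensions. It rests on the fact that differences of ranks are essentially frequencies of $k$-mers, which cannot be summarized in few bits.

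Several ingredients are borrowed. Kucherov and Nekrich \cite{KN17} color suffixes by their left contexts of length $\Theta(\log_\sigma\log n)$ in order to report occurrences. Packed buffers inside a tree of degree $2^{\Theta(\sqrt{\log n})}$ come from Chan and P\u{a}tra\c{s}cu \cite{CP10}, and the separation of large old counts from small recent ones goes back to Dietz \cite{D89}. Merging batches of suffixes into a static index follows Hon et al.\ \cite{HLSSY07}. Our lower bound adapts the chronogram method of Fredman and Saks \cite{FS89} to a query that is revealed one character at a time. For lower bounds on other problems on bit streams, obtained by a different method, see \cite{CJS15}.

\section{Preliminaries}

\subsection{Strings}

We work on alphabet $\Sigma=[1..\sigma]$ with $2\le\sigma\le\sqrt n$, and $\#=0$ occurs only as $c_1$. Logarithms are in base two by default, and $n$ is sufficiently large. \emph{Step $i$} is the processing of character $c_i$. String $\BWT_{T_i}$ has one position for every suffix $T_j$ with $j\le i$, in lexicographic order, and this position contains $c_{j+1}$ if $j<i$ and $\#$ if $j=i$. Note that deleting $\#$ from $\BWT_{T_i}$ leaves a subsequence of $\BWT_T$.

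Let $\rank_a(B,x)$ be the number of occurrences of $a$ in $B[1..x]$, and let $C[a]$ be the number of characters of $T_i$ that are smaller than $a$. We recall the rule of backward search: if exactly $x$ suffixes of $T_i$ are smaller than a string $Y$, and if $a\in\Sigma$, then the number of suffixes of $T_i$ that are smaller than $aY$ is
\begin{equation}\label{eq:backward}
C[a]+\rank_a(\BWT_{T_i},x).
\end{equation}
Writing $f(W)$ for the frequency of $W$ in $T$ read circularly, the empirical entropy of order $k$ is given by $n\ENTROPY_k(T)=\sum_{|W|=k}\sum_a f(aW)\log(f(W)/f(aW))$. Our space bounds hold simultaneously for all $k\le\alpha\log_\sigma n$, where $\alpha<1$ is any constant.

\subsection{Models of computation}

Our algorithms run on a RAM with words of $\Theta(\log n)$ bits. We assume that $n$ is known, and we allow $o(n)$ time before the first character for building lookup tables and initializing memory. In particular, any polynomial-time function whose input and output take $o(\log n)$ bits can be evaluated in constant time. Time bounds are worst-case unless stated otherwise.

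Our lower bound is in the \emph{cell-probe model}. Cells and addresses have $w$ bits, where $\log n\le w\le\log^{O(1)}n$, and only reads and writes of cells, called \emph{probes}, are charged. The algorithm knows $n$ and the index of the current step, and it has free access to a random string. The initial memory is arbitrary but independent of $T$. Any other information that passes from one step to the next must be kept in memory.

\subsection{Known tools}

We use the following results.
\begin{enumerate}
\item[(A)] A subset of $[1..N]$ can be maintained under insertions, deletions and predecessor queries in $O(\log\log N)$ time per operation, with $O(N)$ words and $O(N)$ initialization time \cite{vEB77}.
\item[(B)] A list that grows to at most $N$ items can be kept in order in an array of $O(N)$ slots, with $O(\log^2N)$ time and item moves per insertion in the worst case \cite{W92}.
\item[(C)] Suppose that $n$ counters start at zero, and that we alternately increase them by at most $b$ in total and reset a largest one to zero. Then no counter ever exceeds $b(\ln n+2)$ \cite{DS87}.
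\item[(D)] A string of length at most $n$ on our alphabet can be maintained under insertions, deletions and rank queries in $O(\log n/\log\log n)$ amortized time per operation and in $O(n\log\sigma)$ bits \cite{NN14}.
\item[(E)] If $\xi_1,\xi_2,\dots$ are finitely many independent integer random variables, and $\xi_g$ takes no value with probability greater than $q_g$, then their sum takes any given value with probability $O((\sum_g(1-q_g))^{-1/2})$. This is the Kolmogorov-Rogozin inequality \cite{R61}.
\item[(F)] If a function of $\ell$ independent random variables changes by at most $d$ when one variable is changed, then it exceeds its mean by $t$ or more with probability at most $\exp(-2t^2/(\ell d^2))$ \cite{M89}.
\end{enumerate}

\section{Ranking all colors at once}\label{sec:colors}

Let $\lambda$ be the largest power of two that does not exceed $\log^{1/8}n$, so that $\lambda^8=\Theta(\log n)$, and call \emph{colors} the integers in $[1..2\lambda]$. An \emph{update} is a triple $(x,\gamma,\delta)$ consisting of a position $x$, a color $\gamma$ and an integer $\delta$ with $|\delta|\le\log^5n$. Query $\sums(x)$ returns, for every color, the sum of the values $\delta$ of all updates with that color and with position smaller than $x$. In this section we show that all these sums can be computed in the time that is normally spent on one, while updates take much less.

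Let $\varphi$ be $\lambda^4$ rounded up to a multiple of $\log\lambda$, and let $F=2^\varphi=n^{o(1)}$. We start from instances of size $F$, where many updates fit in a word:

\begin{theorem}\label{thm:small}
Given a sequence of at most $F$ updates with positions in $[1..F]$, we can process each update in $O(\lambda^2)$ time, and answer $\sums$ at any moment in $O(\lambda^4/\log\lambda)$ time. The data structure takes $O(F)$ words and can be emptied in $O(F)$ time.
\end{theorem}
\begin{proof}
An update takes $O(\lambda^4)$ bits, and so does any sum of values, thus a vector with one sum per color takes $O(\lambda^5)$ bits. We use a complete $\lambda$-ary tree whose leaves are the positions. Its height is $\varphi/\log\lambda$. Every update enters at the root and travels toward its leaf, where it is discarded. An internal node $v$ stores a buffer with the $O(\lambda^3)$ updates that are waiting at $v$. For every child $u$, it also stores a vector $S(u)$ with the sums of the updates that have moved from $v$ to children on the left of $u$. A node thus takes $O(\lambda^7)=o(\log n)$ bits, and we can manipulate it in constant time.

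To answer $\sums(x)$ we walk from the root to leaf $x$. When we go from $v$ to its child $u$, we add to the result both $S(u)$ and the updates in the buffer of $v$ whose position is smaller than $x$. Consider an update with position $y<x$, and let $v$ be the lowest common ancestor of $x$ and $y$. If the update is waiting at $v$ or above, it is counted once, in its buffer. Otherwise it is counted once, in the vector $S(u)$ that we read at $v$. Updates with $y\ge x$ are never counted. The walk takes constant time per level, and unpacking the result takes $O(\lambda)$ time.

It remains to keep the buffers small. If $v$ holds more than $\lambda^3$ updates, then some $\lambda^2$ of them are directed to the same child. A \emph{push} moves these $\lambda^2$ updates to that child and corrects the vectors stored at $v$, in constant time. We group the incoming updates into rounds of $\lambda^2$, with the invariant that, when a round begins, the root holds at most $\lambda^3+\lambda^2$ updates and every other node holds at most $\lambda^3$. If the root holds more than $\lambda^3$ updates at that moment, we push from it. If the receiving child now holds more than $\lambda^3$, we push from the child, and so on along a single path. This restores the invariant for the next round. There are $O(\lambda^4)$ pushes per round, and we perform $O(\lambda^2)$ of them with each update. The argument for queries is valid between any two pushes.
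\end{proof}

Larger sums do not fit together in a word, but we can arrange to read them at just $O(\lambda^4)$ places:

\begin{theorem}\label{thm:sums}
Let $N=O(n)$. Given a sequence of $n^{O(1)}$ updates with positions in $[1..N]$, we can process each update in $O(\lambda^6)$ time, and answer $\sums$ at any moment in $O(\log n/\log\log n)$ time. The number of words and the initialization time are $O(\lambda N)+n^{o(1)}$.
\end{theorem}
\begin{proof}
We build an $F$-ary tree on the positions, with height $O(\lambda^4)$ and with $O(N/F+\lambda^4)$ internal nodes. We hand an update to every proper ancestor of its leaf, replacing its position by the index of the child that leads to the leaf. A query decomposes in the same way into one query per level. It thus suffices to support, at every node, updates in $O(\lambda^2)$ time and queries in $O(\lambda^4/\log\lambda)$ time, using $O(\lambda F)$ words.

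A node divides the updates it receives into generations of $F$. The current generation and the previous one are each stored in an instance of Theorem \ref{thm:small} and in a plain list. For all older generations, a table of $2\lambda F$ words contains the answer to every query. A query adds one row of the table to the answers of the two instances. During a generation we empty a third instance, and we compute a second table that also includes the previous generation, by taking prefix sums of the updates in its list. This takes $O(\lambda F)$ time, or $O(\lambda)$ per update. When the generation ends, we exchange the tables and rotate the instances.
\end{proof}

We now replace the fixed positions by a growing list, in which every element has a set of colors. Query $\allRanks(e)$ returns, for every color, the number of elements before $e$ that have that color. Elements are specified by pointers:

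\begin{theorem}\label{thm:list}
Let $\sqrt n\le M\le n$. After $O(M)$ initialization time, we can maintain a list of $O(M)$ elements in $O(M)$ words, supporting the following operations:
\begin{enumerate}
\item inserting an element after a given one or at the front, or adding a color to an element, in $O(\lambda^7)$ time;
\item comparing two elements, or finding the last element of a given color at or before a given element, in $O(\log\log n)$ time;
\item $\allRanks$, in $O(\log n/\log\log n)$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
We keep the list doubly linked, and we partition it into \emph{buckets} of $O(\log^4n)$ consecutive elements. The elements of a bucket are the leaves of an AVL tree with parent pointers. Every node of this tree stores, in one word, the number of leaves below it and the number of such leaves of each color. Finding the bucket of an element, searching or updating a bucket, and splitting a bucket in halves all take $O(\log\log n)$ time.

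Let $b=\lceil\log^3n\rceil$. There will be $O(M/b)$ buckets, which we keep in order in an array of $N=O(M/b)$ slots using (B). We store the number of elements of each color in each slot using Theorem \ref{thm:sums}. For each color, we also store the set of slots in which it occurs using (A). Adding a color to an element takes one update in each of these two structures. Two elements are compared by their slots, or inside their common bucket. The last element of a color is found by searching one bucket and, if this fails, the preceding bucket that contains the color. Query $\allRanks(e)$ adds the counts inside the bucket of $e$ to the result of $\sums$ on its slot.

To control the sizes we group insertions into rounds of $b$. When a round begins we select a largest bucket, which takes $O(\log\log n)$ time if we keep a list of buckets for each size and a search tree on the sizes. During the round we free a slot for a new bucket that follows the selected one, and when the round ends we split the selected bucket in halves. To free the slot, we run (B) on a private copy of the array, and then we carry out the resulting $O(\log^2n)$ relocations, at most one per insertion. We first relocate the buckets that move left, from left to right, and then those that move right, from right to left, so the slots are in list order at all times. A relocation or a split subtracts counts from one slot and adds them to another, using $O(\lambda)$ updates and $O(\lambda^7)$ time.

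Finally, let $\theta=2b\lceil\log n\rceil$, and call \emph{excess} of a bucket the amount, if any, by which its size exceeds $\theta$. As long as all sizes are at most $2\theta$, a split creates two buckets with no excess. If we disregard the insertions into the selected bucket during its own round, the excesses thus behave as the counters in (C). By induction, every size is at most $\theta+b(\ln n+2)+b\le2\theta$.
\end{proof}

\section{Ranking all left extensions of a suffix}\label{sec:upper}

Throughout this section we assume $\sigma\le\log^{1/17}n$, and we set $K=\lfloor(\log_\sigma\lambda)/2\rfloor$. Then $K\ge1$ and $K=\Theta(\log\log n/\log\sigma)$. There are at most $2\sigma^{2K}\le2\lambda$ strings on $\Sigma$ of length at most $2K$, including the empty one, and we use them as colors.

Assume that we have a static representation of $\BWT_{T_s}$ for some $s$. We keep the suffixes $T_s,T_{s+1},\dots,T_p$ in lexicographic order in the list of Theorem \ref{thm:list}, where $p$ can lag behind the current step. \emph{Element $T_j$ has color $W$ iff $WT_j$ is in the list and $|W|\le2K$.} We represent a string $Y$ by the pair $\repr(Y)=(\old(Y),\pred(Y))$, where $\old(Y)$ is the number of suffixes of $T_s$ that are smaller than $Y$, and $\pred(Y)$ is the last element of the list that is smaller than $Y$, if any. Note that $T_s<Y$ iff $\old(Y)>\rho_s$. One call to $\allRanks$ now serves $K$ consecutive steps:

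\begin{theorem}\label{thm:phase}
Let $\sqrt n\le M\le n$. Given $\rho_s$, the $C$ array of $T_s$, and constant-time rank queries on $\BWT_{T_s}$, we can compute $\rho_{s+1},\dots,\rho_{s+M}$ online in $O(\tau(n,\sigma))$ time per character and in $O(M)$ additional words, after $O(M)$ initialization time.
\end{theorem}
\begin{proof}
The list initially contains just $T_s$, with the empty color. We keep in an array the total number of elements of each color.

We first show how to obtain $\repr(aY)$ from $\repr(Y)$ in $O(\log\log n)$ time. Value $\old(aY)$ is given by (\ref{eq:backward}). The suffixes $T_j$ with $j\in[s+1..p]$ are ordered as the pairs $(c_j,T_{j-1})$, and $c_j$ is the color of length one of $T_{j-1}$. Let $T_j$ be the largest of them that is smaller than $aY$. Then $T_{j-1}$ is the last element of color $a$ at or before $\pred(Y)$. If there is no such element, $T_{j-1}$ is the last element of color $a'$, where $a'<a$ is the largest character in use as a color, which we find in a bitvector of length $\sigma$. If $a'$ does not exist either, neither does $T_j$. Element $\pred(aY)$ is the later of two candidates: $T_j$, if it exists, and $T_s$, if $\old(aY)>\rho_s$.

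To extend the list from $p$ to $p+1$ we apply this procedure to $Y=T_p$ and $a=c_{p+1}$, and we insert $T_{p+1}$ after $\pred(aY)$, or at the front. Then, for every $d\in[0..\min\{2K,p+1-s\}]$, we add color $T_{p+1}[1..d]$ to element $T_{p+1-d}$. This takes $O(K\lambda^7)$ time.

For every $p\in\{s+K,s+2K,\dots\}$ we run a \emph{job} that extends the list from $p-K$ to $p$, stores $\allRanks(T_p)$ in an array $\mathtt{before}_p$, and copies the totals to an array $\mathtt{total}_p$. A job takes $O(K^2\lambda^7+\log n/\log\log n)=O(\log n/\log\log n)$ time. We spread it evenly over steps $p+1,\dots,p+K$, spending $O(\tau(n,\sigma))$ time in each.

Independently of the jobs, at step $i$ we compute and store $\old(T_i)$ using (\ref{eq:backward}). We also compare $T_i$ to every $T_j$ with $j$ in
\[
J_i=\{j\in[s..i-1]\;:\;j\le s+2K\mbox{ or }j\ge i-2K\}.
\]
For $j=s$ we test whether $\old(T_i)>\rho_s$. For $j>s$ we compare $c_i$ to $c_j$, and in case of a tie we reuse the comparison between $T_{i-1}$ and $T_{j-1}$, which is available since $j-1\in J_{i-1}$. This takes $O(K)$ time.

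Now $\rho_i$ equals $\old(T_i)$ plus the number of $j\in[s+1..i-1]$ with $T_j<T_i$. If $i\le s+2K$, all such $j$ belong to $J_i$ and we are done. Otherwise, consider the job $p$ for which $d=i-p$ satisfies $K<d\le2K$. This job is complete. Write $T_i=WT_p$, where $|W|=d$. Every $j\in[s+1..i-1]$ outside $[s+d..p]$ belongs to $J_i$. For $j\in[s+d..p]$ we have $T_j=VT_{j-d}$ with $|V|=d$, and $T_j<T_i$ iff either $V<W$, or $V=W$ and $T_{j-d}<T_p$. When the job made its query, these $T_{j-d}$ were exactly the elements with a color of length $d$, and that color was $V$. Therefore
\[
\big|\{j\in[s+d..p]:T_j<T_i\}\big|=\mathtt{before}_p[W]+\sum_{V\in\Sigma^d,\;V<W}\mathtt{total}_p[V],
\]
which we evaluate in $O(\lambda)$ time.
\end{proof}

To work in compressed space we keep the list short, and we periodically merge it into the static BWT. We store the latter with the block encoding of \cite{RRR07,FMMN07}, which is known to achieve high-order entropy on a BWT \cite{MN08}. We repeat that analysis because we need it in the middle of a merge:

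\begin{theorem}\label{thm:upper}
Let $T\in[1..\sigma]^{n-1}\#$, where $\sigma\le\log^{1/17}n$. We can build $\BWT_T$ online, deterministically, in $O(\tau(n,\sigma))$ amortized time per character and in $n\ENTROPY_k(T)+o(n)$ bits of space, or in $O(\tau(n,\sigma))$ worst-case time per character and in $2n\ENTROPY_k(T)+o(n)$ bits of space.
\end{theorem}
\begin{proof}
We cut a static BWT into blocks of $\beta=\lfloor(\log_{\sigma+1}n)/2\rfloor$ characters. A block is encoded by the frequencies of its characters, followed by its index among the strings with the same frequencies. Tables of size $n^{1/2+o(1)}$ encode a block, decode it, and answer rank queries inside it in constant time. Every $\lceil\log^2n\rceil$ blocks we store the offset in the encoding and the ranks of all characters, and for every block we store the same values relative to the preceding sample. This gives constant-time rank. Everything except the indexes takes $O((n/\beta)\sigma\log\log n)=o(n)$ bits.

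Consider any subsequence of $\BWT_T$ that is cut into blocks. The rotations of $T$ that start with the same $k$ characters $W$ form an interval of $\BWT_T$, and there are at most $\sigma^k+k$ such intervals. The index of a block takes the logarithm of a multinomial coefficient, rounded up. The product of these coefficients over the blocks inside the interval of $W$ is at most the number of distinct rearrangements of the whole interval, whose logarithm is at most $\sum_af(aW)\log(f(W)/f(aW))$. At most $\sigma^k+k$ blocks cross a boundary between intervals, and each takes $O(\log n)$ bits. The encoding thus takes $n\ENTROPY_k(T)+o(n)$ bits, and this remains true if a constant number of blocks contain an additional $\#$.

Let $M$ be an even integer in $\Theta(n/\log^{3/2}n)$, so that $O(M)$ words are $o(n)$ bits, and let $s_q=1+qM$. For the amortized bound, we apply Theorem \ref{thm:phase} with $s=s_q$ until step $s_{q+1}$, we bring its list up to date, and we build $\BWT_{T_{s_{q+1}}}$ as follows. We overwrite the $\#$ of $\BWT_{T_s}$ with $c_{s+1}$. For every $T_j$ with $s<j\le s_{q+1}$, in list order, we insert its character after the first $\old(T_j)$ characters of $\BWT_{T_s}$ and after all previous insertions. Values $\old(T_j)$ do not decrease along the list, so one scan suffices. Copying up to $\beta$ characters at a time and rebuilding the samples, the merge takes $O(M+\sigma n/\beta)$ time. This is $O(\sigma\log\sigma\sqrt{\log n})=o(\tau(n,\sigma))$ per character. A last merge after step $n$ produces $\BWT_T$.

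We store encodings in pages of $\Theta(\sqrt n)$ words, addressed through a page table, and we reuse each page of the old encoding as soon as it has been read. At any moment the blocks already written, followed by the blocks still to be read, form a subsequence of $\BWT_T$ with at most two additional copies of $\#$. The space is thus $n\ENTROPY_k(T)+o(n)$ bits throughout.

For the worst-case bound, let instance $q$ be the algorithm of Theorem \ref{thm:phase} started from $s_q$, with room for $2M$ characters. Instance $0$ produces the answers up to step $s_2$, and instance $q\ge1$ produces those of steps $s_{q+1}+1,\dots,s_{q+2}$. We prepare instance $q$ during the $M$ steps after $s_q$, while instance $q-1$ is answering. After $2K$ such steps, the list of instance $q-1$ contains all suffixes up to $T_{s_q}$. In the rest of the first $M/2$ steps we initialize a new list and we perform the merge, skipping later suffixes and leaving the old encoding intact. In the remaining $M/2$ steps we feed instance $q$ two characters per step, so that it catches up at step $s_{q+1}$. Every step takes $O(\tau(n,\sigma))$ time, and at most two instances and two encodings exist at once.
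\end{proof}

The same data structure is an index of the text received so far:

\begin{corollary}
After any step $i$ of Theorem \ref{thm:upper}, given a string $P$ on $\Sigma$, we can compute the interval of $P$ in $\BWT_{T_i}$ in $O(|P|\log\log n+\log n/\log\log n)$ time.
\end{corollary}
\begin{proof}
In the instance that is answering, we finish the current job and we extend the list up to $T_i$, which just anticipates part of the next job. Let $\infty$ be a character larger than all others. We need the number of suffixes smaller than $Y$, for $Y=P$ and for $Y=P\infty$. The representations of the empty string and of $\infty$ are immediate, and we derive $\repr(Y)$ from them by $|P|$ left extensions. The required number is $\old(Y)$, plus the number of list elements up to $\pred(Y)$, minus one if $T_s<Y$. Since every element has the empty color, one call to $\allRanks$ gives the second term.
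\end{proof}

\section{Lower bounds from $k$-mer frequencies}\label{sec:lower}

In this section we assume $\sigma\le\log n$ until the final corollary, and we set $L=\lceil3\log n\rceil$. In a random text, the rank of a suffix is determined by its first $L$ characters with high probability. We first show that such ranks cannot be predicted from a short summary.

Let $k\le L$ be such that $m=\sigma^k\ge L^{12}$. Fix a string $Z\in\Sigma^{L-k}$ and a string $U$ of length greater than $L$. Given $E\in\Sigma^{\ell}$, where $\ell=mL^2$, call \emph{windows} the $\ell$ substrings of $EU$ of length $L$ that start inside $E$, counted with multiplicity. For $X\in\Sigma^k$, let $R_E(X)$ be the number of windows that are smaller than $XZ$. The difference between two consecutive values of $R_E$ is a local count, much like the frequency of a $k$-mer, and this is what we exploit:

\begin{theorem}\label{thm:summary}
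Let $\mathcal{G}$ be a family of $2^{O(m/L^5)}$ functions from $\Sigma^k$ to the integers, and let $E$ be uniformly random. With probability $1-o(1)$, uniformly in $k$, $Z$ and $U$, every function in $\mathcal{G}$ agrees with $R_E$ on fewer than $5m/9$ arguments.
\end{theorem}
\begin{proof}
Let $X_1<\dots<X_m$ be the strings in $\Sigma^k$. For $u<m$, let $I_u$ be the set of all $V\in\Sigma^L$ with $X_uZ\le V<X_{u+1}Z$. Then $N_u=R_E(X_{u+1})-R_E(X_u)$ is the number of windows in $I_u$. Set $I_u$ contains exactly a fraction $1/m$ of $\Sigma^L$.

We claim that $N_u$ takes any given value with probability $o(1)$. Cut $E$ into $mL$ pieces of length $L$, and call a piece \emph{free} if its index is odd and it is not the last one. There are at least $mL/3$ free pieces. Let $\xi_g$ be the number of windows that overlap free piece $g$ and belong to $I_u$. Fewer than $2L$ windows overlap $g$, and all of them lie inside $E$, so $\Pr[\xi_g\ne0]\le2L/m$. Now condition on all the pieces that are not free. No window overlaps two free pieces, thus the variables $\xi_g$ become independent, and $N_u$ is their sum plus a constant.

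Call $g$ \emph{good} if the conditional probability of $\xi_g\ne0$ is at most $1/2$. By Markov's inequality, $g$ fails to be good with probability at most $4L/m$, so at least half of the free pieces are good except with probability $8L/m$. The window that coincides with $g$ is still uniform, so the conditional probability of $\xi_g\ne0$ is always at least $1/m$. Hence, if $g$ is good, $\xi_g$ takes no value with probability greater than $1-1/m$. Applying (E) with at least $mL/6$ good pieces, $N_u$ takes any given value with probability at most $8L/m+O(L^{-1/2})=o(1)$.

Fix $G\in\mathcal{G}$, and let $A$ be the number of $u<m$ such that $N_u=G(X_{u+1})-G(X_u)$. By the claim, the mean of $A$ is at most $m/20$. Changing one character of $E$ changes at most $L$ windows, and thus it changes $A$ by at most $2L$. By (F),
\[
\Pr[A\ge m/10]\le\exp\left(-\frac{2(m/20)^2}{4L^2\ell}\right)=\exp(-\Omega(m/L^4)).
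\]
If $G$ agrees with $R_E$ on at least $5m/9$ arguments, then $A\ge m-1-2(4m/9)\ge m/10$. A union bound over $\mathcal{G}$ completes the proof.
\end{proof}

We now regard the $L$ most recent characters as a query. The difficulty is that the algorithm sees most of the query well before it has to answer, and in that time it can make far more probes than the bound we want to prove. However, the last characters to arrive are the most significant ones in lexicographic order. The probes made before the last $K$ characters are shared by $\sigma^K$ queries, so we can afford to include all of them, for all queries, in the summary:

\begin{theorem}\label{thm:lower}
Let $T$ be uniformly random in $[1..\sigma]^{n-1}\#$, where $2\le\sigma\le\log n$. Any cell-probe algorithm that, for every $i$, reports $\rho_i$ at step $i$ with probability at least $2/3$, makes $\Omega(n\cdot\tau(n,\sigma))$ probes in expectation.
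\end{theorem}
\begin{proof}
We can assume that the expected number of probes is at most $n\log n$. In this proof, let $K$ be the smallest integer with $\sigma^K\ge wL^{12}$, and let $h$ be the largest integer with $\sigma^{hK}\le\sqrt n$. Then $K=\Theta(\log\log n/\log\sigma)$ and $h=\Theta(\log n/\log\log n)$. Let $\ell_j=L^2\sigma^{jK}$. Given a step $i>n/2$, we write
\[
T_i=Q\,E_1E_2\cdots E_h\,T',\qquad |Q|=L,\quad |E_j|=\ell_j,
\]
which is possible, with $|T'|>L$, since $L+\sum_j\ell_j=o(n)$. We say that a cell \emph{belongs to $E_j$} if its last write before the arrival of $Q$ took place while a character of $E_j$ was being processed. A cell belongs to at most one $E_j$.

Call $i$ \emph{regular} if, for every length $g=L+\ell_1+\dots+\ell_j$ with $j\in[0..h]$, the expected number of probes in the $g$ steps that end at $i$ is at most $gL^3$. For a fixed $g$, these expectations sum to at most $gn\log n$ over all $i$, so at most $n\log n/L^3$ steps violate the condition. Thus all but $o(n)$ steps $i>n/2$ are regular.

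Fix a regular $i$ and some $j\in[1..h]$, and let $\pi$ be the probability that a cell that belongs to $E_j$ is probed in steps $i-K+1,\dots,i$. We claim that $\pi\ge1/10$. The theorem follows from this claim: the $K$ steps that end at any regular $i$ make at least $h/10$ probes in expectation, and every step is counted for at most $K$ values of $i$, so the total is $\Omega(nh/K)=\Omega(n\cdot\tau(n,\sigma))$.

To prove the claim, let $k=jK$ and $m=\sigma^k$, so that $k\le L$ and $m\ge L^{12}$. We write
\[
T_i=X\,Z\,Y\,E\,U,\qquad Q=XZ,\quad |X|=k,\quad Y=E_1\cdots E_{j-1},\quad E=E_j.
\]
We further write $X=X'X''$, where $X'$ consists of the $K$ characters that arrive last. Call \emph{background} the strings $Z$, $Y$ and $U$, together with the random string and the initial memory of the algorithm. The background, $E$ and $X$ are independent. The \emph{summary} is a self-delimiting encoding of the following data, which depend on the background and on $E$, but not on $X$:
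\begin{enumerate}
\item the first $L$ characters of $E$;
\item the address of every cell written while processing $Y$, with its content after $Y$;
\item for each of the $m/\sigma^K$ possible values of $X''$, the sequence of cell contents that the algorithm reads when it processes $X''Z$ after $YEU$.
\end{enumerate}
Since $i$ is regular and $L+|Y|\le2L^2m/\sigma^K$, the second part lists $O(L^5m/\sigma^K)$ cells in expectation. Since the actual $X''$ is uniform, the third part lists at most $L^4m/\sigma^K$ contents in expectation. The expected length of the summary is thus $O(L\log\sigma+wL^5m/\sigma^K)=O(m/L^7)$ bits, and with probability $1-o(1)$ its length is at most $m/L^5$.

Given the background, the summary and $X$, we predict $R_E(X)$ as follows. We replay the processing of $X''Z$ using the third part of the summary. Then we simulate the last $K$ steps. When these read a cell, we use its latest value if it was written while processing $Q$, otherwise its value in the second part of the summary if it appears there, and otherwise its value after $U$, which is determined by the background. From the simulated answer we subtract the number of proper suffixes of $T_i$ that start outside $E$ and that, truncated to $L$ characters, are smaller than $Q$. This number is determined by $Q$, $Y$, $U$ and the first part of the summary. If the simulation produces no answer, we predict zero.

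The simulation is exact unless the last $K$ steps probe a cell that belongs to $E_j$. If it is exact, if the algorithm answers correctly, and if $Q$ has no other occurrence in $T_i$, then the prediction equals $R_E(X)$. Another occurrence of $Q$, overlapping or not, exists with probability at most $n\sigma^{-L}=o(1)$. The prediction is therefore correct with probability at least $2/3-\pi-o(1)$.

On the other hand, once the background is fixed, every summary of at most $m/L^5$ bits defines one prediction function on $\Sigma^k$. By Theorem \ref{thm:summary}, with probability $1-o(1)$ none of these functions agrees with $R_E$ on $5m/9$ arguments. Since $X$ is uniform and independent of the background and of $E$, the prediction is correct with probability at most $5/9+o(1)$. It follows that $\pi\ge1/9-o(1)\ge1/10$.
\end{proof}

Combining the two bounds gives the complexity of the problem on all the alphabets we consider:

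\begin{corollary}
Let $2\le\sigma\le\sqrt n$. The amortized time per character required to build online the BWT of a string in $[1..\sigma]^{n-1}\#$ is $\Theta(\tau(n,\sigma))$, and $O(n\log\sigma)$ bits of space suffice to achieve it. For constant $\sigma$, both the amortized and the worst-case complexity are $\Theta(\log n/(\log\log n)^2)$.
\end{corollary}
\begin{proof}
The lower bound is Theorem \ref{thm:lower}, applied to strings that use only $\min\{\sigma,\lfloor\log n\rfloor\}$ characters. For $\sigma\le\log^{1/17}n$ the upper bound is Theorem \ref{thm:upper}. For larger $\sigma$ we have $\tau(n,\sigma)=\Theta(\log n/\log\log n)$, so the standard algorithm is optimal: we store the BWT using (D), we maintain the $C$ array using Theorem \ref{thm:sums} with $\sigma+1$ positions, and we apply (\ref{eq:backward}) once per character.
\end{proof}

\end{document}
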